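\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Da}{{\rm Da}}
\newcommand{\Pe}{{\rm Pe}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{Separation of temporal chaos and spatial mixing at unequal P\'eclet numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of homogeneous states of a reaction stirred by a random
planar flow, when the species diffuse at different rates. We prove that in the
limit of large P\'eclet numbers the transverse Lyapunov exponent is at most the
Lyapunov exponent of the reaction minus the mixing rate of the flow, for all
Damk\"ohler numbers and all ratios of the diffusion constants. In particular, a
given mixing flow suppresses the Turing instability of an arbitrarily fast
reaction. For the random sine flow we also prove, on average over the wave
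number, that the exponent separates into a temporal and a spatial part to all
orders of the long-wave expansion.
\end{abstract}

\maketitle

Whether a stirred reacting fluid stays homogeneous is a basic question for
chemical reactors and for plankton populations~\cite{Tel}. Straube, Abel, and
Pikovsky~\cite{SAP} found that inhomogeneities grow at a rate equal to the
Lyapunov exponent (LE) of the reaction minus the decay rate of a passive scalar.
They derived this for steady flows and equal diffusion constants, and gave
numerical support for an extension to random flows and unequal ones. Unequal
diffusion is a real obstacle, because it causes the Turing
instability~\cite{Turing}, which can even be induced by a shear~\cite{Vasquez} or
by stirring one of the species~\cite{SP}. The rigorous results known to us on the
suppression of such instabilities require mixing that is fast compared with the
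instability~\cite{Feng}. More is known about a passive scalar: many random flows
mix it exponentially~\cite{BCG}, they contract negative Sobolev norms on
average~\cite{BFP}, and this contraction survives weak diffusion~\cite{ACF}. These
results do not carry over to reactions by perturbation. At the smallest scales of
the field, differential diffusion acts at a rate of order one, however large the
P\'eclet numbers are.

In this Letter, we remove this obstacle for planar random flows at large P\'eclet
numbers. We show that exponential mixing in the plane prevents \emph{every} wave
packet from spending a finite fraction of its time at the scales where
differential diffusion matters. This gives a stability bound,
Eq.~\eqref{main}, which holds for arbitrarily fast reactions and does not contain
the ratios of the diffusion constants. We then derive two-sided estimates,
Eqs.~\eqref{two} and \eqref{long}, the second of them for the flow simulated
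in~\cite{SAP}.

Let $N$ concentrations, $2\pi$-periodic in $\mathbf r=(x,y)$, obey
\begin{equation}
\partial_t\phi+(\mathbf v\cdot\nabla)\phi=\kappa D\nabla^2\phi+\Da\,F(\phi).
\end{equation}
Here $\Da$ is the Damk\"ohler number, $\kappa=1/\Pe$, and the matrix
$D={\rm diag}(d_1,\ldots,d_N)$, $d_i>0$, fixes the ratios of the diffusion
constants. The velocity is incompressible, statistically stationary, and
independent of the reaction. It is bounded, together with its first two spatial
derivatives, by a constant $V$. The homogeneous state $\phi^0$ is drawn from a
compactly supported ergodic measure of the smooth system $\dot\phi=F(\phi)$, with
largest LE $\lambda$. It may be steady, periodic, or chaotic. Small perturbations
satisfy
\begin{equation}
\partial_t\varphi+(\mathbf v\cdot\nabla)\varphi=\kappa D\nabla^2\varphi+B(t)\varphi,
\label{lin}
\end{equation}
where $B(t)=\Da\,F'[\phi^0(\Da\,t)]$. We put $b=1+\sup\|B\|$. We denote by $S_t$
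the propagator of \eqref{lin}, by $R_t$ that of $\dot\varphi=B\varphi$, and by
$U_t$ that of pure advection. Brackets are ensemble averages and an overbar is a
spatial average. We use the norms
\[
\|u\|_s^2=\sum_{\mathbf k}(1+k^2)^s|\hat u_{\mathbf k}|^2
\]
and the same symbols for the induced operator norms. The transverse LE is
\begin{equation}
\lambda_\perp=\lim_{t\to\infty}t^{-1}\av{\ln\|S_t\|_0},
\label{def}
\end{equation}
with $S_t$ restricted to fields of zero mean. By Kingman's subadditive theorem,
this is the growth rate in almost every realization if flow and reaction are
jointly ergodic, as they are in the example below.

The simplest case is that of equal diffusion constants, $D=I$. The substitution
$\varphi=R_tu$ then leaves $N$ copies of the passive scalar equation, whatever
the time dependence of the flow. Thus $S_t$ is a tensor product, its norm
factorizes, and the formula of~\cite{SAP},
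\begin{equation}
\lambda_\perp=\Da\,\lambda-\gamma(\kappa),
\label{sap}
\end{equation}
is exact. Here $-\gamma(\kappa)$ is the exponent \eqref{def} of a passive scalar
with diffusivity $\kappa$.

For $D\neq I$ there is no such factorization, and we need a mixing rate that does
not refer to any diffusion constant. We use a logarithmic version of the notion
in~\cite{BFP}. Let $\av{\cdot}_0$ be the average conditioned on the flow at
negative times. For $0<s\le1$, let $g_s(t)$ be the largest constant such that,
almost surely,
\begin{equation}
\av{\ln\|U_tu\|_{-s}}_0\le\ln\|u\|_{-s}-g_s(t)
\label{g}
\end{equation}
for all complex scalar fields $u$ of zero mean. Since
$\|U_t^{\pm1}\|_{-s}\le e^{Vt}$, we have $|g_s(t)|\le Vt$. The function $g_s$ is
superadditive, so we can define
\begin{equation}
\gamma_s=\lim_{t\to\infty}\frac{g_s(t)}{t},\qquad
\gamma_*=\sup_{0<s\le1}\gamma_s .
\end{equation}
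We call the flow mixing if $\gamma_*>0$. We assume this and fix an $s$ with
$\gamma_s>0$.

Our first step is to bound $\lambda_\perp$ by the amplification of short waves, in
the spirit of fast dynamo theory~\cite{Vishik}. For later use we admit complex
$d_i$ with ${\rm Re}\,d_i\ge d_->0$ and $|d_i|\le d_+$. Fix $t\ge1$, and let
$\mathbf X(\mathbf r,t')$ be the position at time $t'$ of the particle that
arrives at $\mathbf r$ at time $t$. The field
$\psi(\mathbf r,t')=\varphi(\mathbf X,t')$ obeys
\begin{equation}
\partial_{t'}\psi=\kappa D\nabla\cdot(G\nabla\psi)+B\psi,
\label{psi}
\end{equation}
with $G=(\nabla\mathbf X)^{-1}(\nabla\mathbf X)^{-T}$. If $W_t$ is the propagator
of \eqref{psi} over $[0,t]$, then $S_t=W_tU_t$. When $G$ is frozen at one point
$\mathbf r$, the Fourier amplitudes decouple and satisfy
\begin{equation}
\dot\Phi=(B-|\bxi|^2D)\Phi,\qquad \dot{\bxi}=-\Gamma^T\bxi .
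\label{ray}
\end{equation}
Here $\bxi=\sqrt\kappa\,(\nabla\mathbf X)^{-T}\mathbf k$, and
$\Gamma_{il}=\partial_lv_i$ is taken along the particle path. We call a path with
a solution $\bxi$ a ray. Let $A_t$ be the supremum over all rays of the norm of
the propagator for $\Phi$ over $[0,t]$. It is submultiplicative, and the choice
$\bxi=0$ shows that $A_t\ge\|R_t\|\ge e^{-bt}$.

We now estimate the error of freezing. Put $h=\sqrt\kappa$, and let $C_t$ stand
for constants not exceeding $e^{cbt}$, with $c$ depending only on $V$ and $d_\pm$.
The matrices $G$, $G^{-1}$, and $\partial_lG$ are bounded by $C_t$. If a source
$h\nabla\cdot\mathbf Z+Z_0$ is added to \eqref{psi}, frozen or not, the energy
inequality gives
\begin{multline}
\sup_{t'}\|\psi\|_0^2+\int_0^t\|h\nabla\psi\|_0^2\,dt'\\
\le C_t\Big[\|\psi(0)\|_0^2+\int_0^t(\|\mathbf Z\|_0^2+\|Z_0\|_0^2)\,dt'\Big].
\label{en}
\end{multline}
Take a partition $\sum_j\chi_j^2=1$ with supports of diameter $\ell$ and
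$\sum_j|\nabla\chi_j|^2\le C\ell^{-2}$. Let $G_j$ be the value of $G$ at a point
of the $j$th support. Then $\psi_j=\chi_j\psi$ solves the equation frozen at
$G_j$, with
\begin{align*}
\mathbf Z&=hD[(G-G_j)\nabla\psi_j-\psi\,G\nabla\chi_j],\\
Z_0&=-h^2D\,\nabla\chi_j\cdot G\nabla\psi .
\end{align*}
By \eqref{en} for $\psi$, the squared norms of these sources, integrated over time
and summed over $j$, are at most $C_t(\ell+h/\ell)^2\|\psi(0)\|_0^2$. Each frozen
propagator has norm at most $A_t$, and $\sum_j\|\psi_j\|_0^2=\|\psi\|_0^2$.
Applying \eqref{en} to the response to the sources and choosing $\ell=\sqrt h$, we
get $\|W_t\|_0\le A_t+C_t\sqrt h$.

A derivative $\partial_l\psi$ solves \eqref{psi} with the source
$\mathbf Z=hD(\partial_lG)\nabla\psi$. If $C_th$ is small, \eqref{en} shows first
that $\|\psi\|_1\le C_t\|\psi(0)\|_1$, and then that $\partial_l\psi(t)$ differs
from $W_t\partial_l\psi(0)$ by at most $C_th\|\psi(0)\|_1$. Hence
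$\|W_t\|_1\le\|W_t\|_0+C_th$. The adjoint of $W_t$ belongs to an equation of the
same form. Duality therefore gives the same bound for $\|W_t\|_{-1}$, and
interpolation~\cite{BL} gives it for $\|W_t\|_{-s}$. With a larger $c$, we
conclude that
\begin{equation}
\|W_t\|_{-s}\le2A_t\qquad\text{if }\ln\Pe\ge cbt.
\label{W}
\end{equation}

This finite-time bound can be iterated, as is done for the scalar in~\cite{ACF}.
We need the following consequence of Jensen's formula: the average of
$\ln\|\sum_je^{i\vartheta_j}u_j\|$ over independent uniform phases $\vartheta_j$
is at least $\sup_j\ln\|u_j\|$. Apply \eqref{g} to the combination
$u=\sum_je^{i\vartheta_j}\varphi_j$ of the $N$ components and average over the
phases. This shows that \eqref{g} holds for vector fields, with $g_s$ replaced by
$g_s-\ln N$. The perturbation at the beginning of a time interval depends only on
the reaction and on the earlier flow. So in each interval of length $t$, the
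quantity $\av{\ln\|\varphi\|_{-s}}$ grows by at most
$\av{\ln A_t}-g_s(t)+\ln2N$.

To pass to the operator norm, start from a field whose Fourier coefficients have
moduli $(1+k^2)^{-3/4}$ and random phases. By the same phase inequality and
$\sum(1+k^2)^{-3/2}<\infty$, the phase average of $\ln\|S\varphi\|_{-s}$ is, up to
a constant, at least the logarithm of the norm of the propagator $S$ from
$\|\cdot\|_3$ to $\|\cdot\|_{-s}$. At fixed $\kappa$, parabolic smoothing during
one unit of time at either end converts this norm into $\|S\|_0$, at the cost of a
constant factor. Therefore
\begin{equation}
\lambda_\perp\le\frac{\av{\ln A_t}-g_s(t)+\ln2N}{t}
\quad\text{if }\ln\Pe\ge cbt.
\label{red}
\end{equation}

It remains to estimate $A_t$. A single ray that stayed in a Turing band would make
$A_t$ grow at the Turing rate, so statements about typical rays are of no use. We
exclude such rays by showing that they would carry an unmixed blob. Blob arguments
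have been used to deduce nonzero LEs from exponential mixing~\cite{DKR}. What is
special in the plane is that one wave vector controls the whole deformation.

Consider a ray with $\bxi\ne0$ on an interval of length $T$. Let
$\rho=\max|\bxi|/\min|\bxi|$, and for the moment rescale $\bxi$ so that
$1\le|\bxi|\le\rho$. Since $\Gamma$ is a traceless $2\times2$ matrix, the vector
$\bxi^\perp$, obtained by rotation through a right angle, solves
$\dot{\mathbf w}=\Gamma\mathbf w$. Any solution of this equation can be written as
$\mathbf w=\zeta\bxi^\perp+\zeta_0\bxi/|\bxi|^2$, where
$\zeta_0=\bxi\cdot\mathbf w$ is constant and
\[
\dot\zeta=\zeta_0\,\bxi^\perp\cdot(\Gamma+\Gamma^T)\bxi/|\bxi|^4 .
\]
If $|\mathbf w|=1$ at some instant, then $|\zeta|\le1$ there, $|\zeta_0|\le\rho$,
and $|\dot\zeta|\le2V\rho$. The stretching between any two instants, forward or
backward, is thus at most $K=2\rho^2(1+VT)$.

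Now take a particle that ends within the distance $\delta=[4K^2(1+VT)]^{-1}$ of
our path. Its separation $\mathbf w$ from the path, followed backward in time,
obeys $|\mathbf w|\le K\delta+\frac12KVT\max|\mathbf w|^2$. By continuity,
$|\mathbf w|\le2K\delta\le1/4$ throughout. Consequently the field $U_Te^{ix}$ is
within $1/4$ of a constant of modulus one on a disc of radius $\delta$. A bump of
unit height on this disc has a norm $\|\cdot\|_1$ of order one. Testing against it
gives
\begin{equation}
\|U_Te^{ix}\|_{-s}\ge c\delta^2\ge c'\rho^{-8}(1+VT)^{-6}.
\label{blob}
\end{equation}

Call an interval good if advection over it gives
$\|U_Te^{ix}\|_{-s}\le e^{-\gamma_sT/2}$, and bad otherwise. Choose $t_1$ with
$g_s(t_1)\ge\frac34\gamma_st_1$. Over steps $t_1$, the increments of
$\ln\|U_te^{ix}\|_{-s}$ are bounded and have conditional means at most
$-\frac34\gamma_st_1$. Their martingale part has variance $O(T)$, so an interval
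is bad with probability at most $C/T$. On a sufficiently long good interval,
\eqref{blob} implies
\begin{equation}
\ln\rho\ge\gamma_sT/20\qquad\text{for every ray with }\bxi\ne0.
\label{osc}
\end{equation}

Fix a band of values of $\ln|\bxi|$ of width $\beta$, and an integer
$m\ge80V/\gamma_s$. Divide a long good interval into $m$ equal parts. If a ray
visited the band in each part, we would have $\ln\rho\le\beta+2VT/m$, because
$\ln|\bxi|$ changes at a rate at most $V$. For $T>40\beta/\gamma_s$ this
contradicts \eqref{osc}. Hence every ray misses the band during one whole part.

We repeat this on all time scales. Take a large $T_0>40\beta/\gamma_s$ and
$t=m^JT_0$, and divide $[0,t]$ into intervals of length $m^jT_0$. Let $\nu_j$ be
the fraction of them in which a given ray visits the band, and $\eta_j$ the
fraction that is bad. We have shown that
$\nu_{j-1}\le(1-1/m)\nu_j+\eta_j/m$. The $\eta_j$ do not depend on the ray, and
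$\av{\eta_j}\le C/T_0$. It follows that
\begin{equation}
\av{\sup\nolimits_{\rm rays}\nu_0}\le e^{-J/m}+C/T_0 .
\label{por}
\end{equation}

To apply this, split the time into windows of length $L$, with $T_0$ a multiple of
$L$. For $0<\epsilon<1$ choose the band
\[
\epsilon e^{-2bL}/d_+\le|\bxi|^2\le2b/d_- .
\]
Let $R$ be the reaction propagator from the beginning of a window, and $R_L$ its
final value. If the ray stays below the band, the equation for $R^{-1}\Phi$ has a
matrix of norm at most $\epsilon$, so the amplification in the window is at most
$e^{\epsilon L}\|R_L\|$. If it stays above the band, the amplification is at most
$e^{-bL}\le\|R_L\|$. In any case it is at most $e^{bL}\le e^{2bL}\|R_L\|$.
Multiplying over the windows and using \eqref{por}, we find
\begin{equation}
\frac{\av{\ln A_t}}{t}\le\frac{\av{\ln\|R_L\|}}{L}+\epsilon
+2b\Big(e^{-J/m}+\frac{C}{T_0}\Big).
\label{A}
\end{equation}
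Choose first $L$ large and $\epsilon$ small, and then $T_0$ and $J$ large. Since
$\av{\ln A_t}$ is subadditive and $A_t\ge\|R_t\|$, we obtain
$\av{\ln A_t}/t\to\Da\,\lambda$.

Inserting this limit in \eqref{red} and optimizing over $s$ gives our main result.
\emph{For every planar mixing flow, every reaction, every $\Da$, and every $D$,}
\begin{equation}
\limsup_{\Pe\to\infty}\lambda_\perp\le\Da\,\lambda-\gamma_* .
\label{main}
\end{equation}
The bound is uniform in $D$ for given $d_\pm$. A chaotic homogeneous state is thus
transversely stable at large $\Pe$ whenever $\Da<\gamma_*/\lambda$, regardless of
the ratios of the diffusion constants. A state with $\lambda\le0$ becomes stable
at large $\Pe$ for every $\Da$.

The last statement can be made quantitative. For a linearly stable equilibrium or
limit cycle, $\|R_t\|$ is bounded uniformly in $t$ and $\Da$. We can then choose
$L$ and $\epsilon$, independently of $\Da$, so that the first two terms on the
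right of \eqref{A} add up to at most $\gamma_s/4$. The band has width
$\beta=O(b)$. The last term is at most $\gamma_s/4$ for some $T_0=O(b)$ and
$J=m\ln b+O(1)$, which we also take so large that
$g_s(t)-\ln2N\ge\frac34\gamma_st$. Since $bt=O(b^{2+m\ln m})$,
Eq.~\eqref{red} yields, at large $\Pe$,
\begin{equation}
\lambda_\perp\le-\gamma_s/4\qquad\text{for all }\Da\le c\,(\ln\Pe)^\alpha ,
\label{tur}
\end{equation}
where $\alpha=1/(2+m\ln m)$ and $c>0$ depends on the flow, $F$, and $D$. \emph{The
threshold of the Turing instability therefore diverges at least like a power of
$\ln\Pe$.}

We turn to lower bounds, which we obtain by Herman's method of
subharmonicity~\cite{Herman}. Suppose that the coefficients of \eqref{lin} depend
holomorphically on a parameter $z$ and that the equation stays parabolic. Then
$S_t$ is holomorphic in $z$, and $t^{-1}\av{\ln\|S_t\|_0}$ is subharmonic and
decreases along $t=2^j$. Hence the LE is subharmonic (or identically $-\infty$).
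Any subharmonic function $\Lambda\le0$ in the unit disc satisfies
\begin{equation}
\int_0^{z_0}|\Lambda(z)|\,dz\le C(z_0)|\Lambda(0)|,\qquad0<z_0<1 .
\label{har}
\end{equation}
Indeed, by the Riesz representation~\cite{Ransford}, $-\Lambda$ is a positive
superposition of Poisson kernels and Green functions. The former obey \eqref{har}
by Harnack's inequality. For a Green function with pole $z'$, the integral is at
most $C(1-|z'|)$, while the value at the origin is $\ln(1/|z'|)\ge1-|z'|$.

Consider the family $D^z={\rm diag}(d_i^z)$, which joins equal diffusion constants
at $z=0$ to the given ones at $z=1$. On a thin rectangle around $[0,1]$ its
entries are bounded and have real parts bounded away from zero. By \eqref{main},
the function $\lambda_\perp(D^z)-\Da\,\lambda+\gamma_*-\epsilon$ is negative there
for any $\epsilon>0$ and small $\kappa$. By \eqref{sap}, it equals
$\gamma_*-\gamma(\kappa)-\epsilon$ at $z=0$. Mapping the rectangle conformally
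onto the disc and using \eqref{har}, we get, as $\kappa\to0$,
\begin{multline}
\int_0^1\big|\lambda_\perp(D^z)-\Da\,\lambda+\gamma_*\big|\,dz\\
\le C[\gamma(\kappa)-\gamma_*]+o(1),
\label{two}
\end{multline}
where $C$ depends only on $D$. \emph{The mean gap in \eqref{main} is controlled by
the passive scalar alone.} Whenever $\gamma(\kappa)\to\gamma_*$, formula
\eqref{sap} is asymptotically exact for every reaction, in the mean over $z$. In
general we have proved only $\liminf\gamma(\kappa)\ge\gamma_*$, which is
\eqref{main} with $B=0$. The long-wave result below needs no assumption on this
limit.

We now apply the theory to the random sine flow~\cite{sine} used in~\cite{SAP},
\begin{equation}
\mathbf v=a\{f(t)\cos(y+\theta_x),\,[1-f(t)]\cos(x+\theta_y)\}.
\label{flow}
\end{equation}
The function $f$ switches between $0$ and $1$ after independent exponential times
of mean $\tau$, and the phases are redrawn uniformly at each switch. We check that
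$\gamma_*>0$ for all $a,\tau>0$; related flows are treated in~\cite{BCG,BFP}.

Successive cycles, each made of a horizontal and a vertical shear, are independent
and statistically homogeneous. As usual for such flows~\cite{HV}, the mean
spectrum $\av{|\hat u_{\mathbf k}|^2}$ then obeys a closed equation. Its matrix is
$P_{\mathbf k\mathbf k'}=\av{|U_{\mathbf k'\mathbf k}|^2}$, which is doubly
stochastic on the nonzero wave vectors because $U$ is unitary. With
$\omega_{\mathbf k}=(1+k^2)^{-s}$, the mean of $\|Uu\|_{-s}^2$ after $n$ cycles is
$\sum_{\mathbf k}(P^n\omega)_{\mathbf k}|\hat u_{\mathbf k}|^2$.

Along a particle path, $n$ cycles multiply the wave vector by a product $\Pi_n$ of
independent, identically distributed matrices. They have all moments, and their
support generates $SL(2,\mathbb R)$. Under these conditions Furstenberg's theorem
states that $n^{-1}\av{\ln|\Pi_n\mathbf e|}$ tends to a positive limit, uniformly
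in the unit vector $\mathbf e$~\cite{Bougerol}. Expansion in $s$ then gives
$\sup_{\mathbf e}\av{|\Pi_{n_0}\mathbf e|^{-2s}}<1$ for some $n_0$ and a small
$s$. As $k\to\infty$, the ratio $(P^{n_0}\omega)_{\mathbf k}/\omega_{\mathbf k}$
approaches this average at $\mathbf e=\mathbf k/k$, uniformly in the direction.
This follows from stationary phase and dominated convergence, since $\|U\|_{-s}$
is bounded by a polynomial in the durations of the shears. So the ratio is below
some $\varrho<1$ outside a finite set of wave vectors.

For that finite set we use the fact that the Markov chain $P$ has no positive
recurrent class. On such a class the counting measure would be subinvariant, hence
proportional to the stationary distribution, and the class would be finite. One
cycle would then turn $e^{i\mathbf k\cdot\mathbf r}$ into a trigonometric
polynomial of modulus one, that is, into a single harmonic. This is impossible,
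because the phase $\mathbf k\cdot\mathbf X$ is not affine. Therefore
$P^n_{\mathbf k\mathbf k'}\to0$, and $(P^n\omega)_{\mathbf k}\to0$ for each
$\mathbf k$. The numbers
$c_j=\sup_{\mathbf k}(P^{jn_0}\omega)_{\mathbf k}/\omega_{\mathbf k}$ consequently
obey $c_{j+1}\le\max[\varrho c_j,o(1)]$ and tend to zero. We can thus fix a block
of $n$ cycles for which
\begin{equation}
\av{\|Uu\|_{-s}^2}\le\tfrac14\|u\|_{-s}^2\qquad(\bar u=0).
\label{ms}
\end{equation}
Whatever the past, $J$ complete blocks end at a time whose mean distance from
$2n\tau J$ is $O(\sqrt J)$. Since $\ln\|u\|_{-s}$ changes at a bounded rate,
\eqref{ms} and Jensen's inequality give $\gamma_s\ge(\ln2)/(2n\tau)$. Hence
\eqref{main}, \eqref{tur}, and \eqref{two} hold for the flow \eqref{flow}.

For this flow we can go further with perturbations of the Bloch form
$e^{i\mathbf q\cdot\mathbf r}\times$(periodic field), as in~\cite{SP}. Let
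$\mathbf q=q\mathbf e$ with a real unit vector $\mathbf e$. Denote by
$\lambda_\perp(q)$ the exponent \eqref{def} for the periodic factor, whose mean is
now unrestricted, and by $-\gamma(\kappa,q)$ that of a passive scalar. We take
$q=2Qz$, with $Q$ small and $z$ in the complex unit disc. In \eqref{psi}, $\nabla$
becomes $\nabla+i\mathbf q$. This adds sources of relative size $C_th$ to the
equations for $\psi$ and $\partial_l\psi$, so \eqref{W} holds with the same $A_t$.
Therefore \eqref{red} holds too, with $g_s$ defined by \eqref{g} for advection of
Bloch fields. We shall bound $-g_s$, for a smaller $s$, by a harmonic function of
$z$ plus a very small error.

Fix an integer $M\ge8$, put $\sigma=s/M$, and write $\|\cdot\|$ for
$\|\cdot\|_{-\sigma}$. Complex interpolation~\cite{BL} between \eqref{ms} and the
identity $\|Uu\|_0=\|u\|_0$ gives
\begin{equation}
\av{\|Uu\|^{2M}}^{1/2M}\le2^{-1/M}\|u\|\qquad(\bar u=0).
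\label{hm}
\end{equation}
Over the $j$th block, Bloch fields are advected by
$e^{-i\mathbf q\cdot\boldsymbol\Delta}U_j=U_j+E_j(z)$, where
$\boldsymbol\Delta(\mathbf r)$ is the particle displacement. Note that $E_j(0)=0$.
For a power series in $z$, let $\|\cdot\|_*$ be the sum of the norms of its
coefficients; this norm is submultiplicative. Expanding the exponential, we have
$\|E_j\|_*\le QY_j$ and $\|U_j\|\le Y_j$. Here $Y_j\ge1$ is $e^{2QaT}$ times a
polynomial in the duration $T$ of the block, so $\av{Y_j^{2M}}\le C$ for small
$Q$. From here on, constants depend only on $a$, $\tau$, and $M$.

We follow the slow mode by a recursion for zero-mean fields $p_j(z)$ and numbers
$\mu_j(z)$:
\[
(U_j+E_j)(1+p_{j-1})=\mu_j(1+p_j),\qquad p_0=0 .
\]
If $Y_j>Q^{-1/2}$, or if the result has $\|p_j\|_*>1$, we reset $p_j=0$ and
$\mu_j=1$. For $Y_j\le Q^{-1/2}$ we have, before a possible reset,
\begin{gather*}
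\mu_j=1+\overline{E_j(1+p_{j-1})},\qquad\|\mu_j-1\|_*\le2\sqrt Q,\\
\|p_j\|_*\le(1+4\sqrt Q)(\|U_jp_{j-1}\|_*+2QY_j).
\end{gather*}
Block $j$ is independent of $p_{j-1}$. For small $Q$, Eq.~\eqref{hm}, Minkowski's
inequality, and induction show that the $2M$th moment of the last right-hand side
is at most $CQ^{2M}$, for all $j$. A reset at step $j$ thus has probability at
most $CQ^M$.

Now fix $z$ and write an arbitrary advected field, after $j$ blocks, as
$u_j=\bar u_j(1+p_j)+u_j'$. The norm $\mathcal N_j=|\bar u_j|+\|u_j'\|$ lies
between $\|u_j\|/2$ and $3\|u_j\|$. In a step without reset,
\[
\frac{\mathcal N_j}{|\mu_j|}\le|\bar u_{j-1}|
+(1+4\sqrt Q)\big(\|U_ju'_{j-1}\|+3\sqrt Q\|u'_{j-1}\|\big).
\]
By \eqref{hm}, the conditional mean of the right-hand side is at most
$\mathcal N_{j-1}$ for small $Q$. In a step with reset,
$\mathcal N_j\le12Y_j\mathcal N_{j-1}$. The Cauchy--Schwarz inequality then bounds
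the mean of $\mathcal N_j/(|\mu_j|\mathcal N_{j-1})$ by $1+CQ^{M/2}$, and so the
mean of its logarithm by $CQ^{M/2}$. Summing over $J$ blocks and passing to
$t=2n\tau J$ as before, we obtain, uniformly in $z$,
\begin{equation}
-g_\sigma(t)/t\le H(z)+CQ^{M/2}+O(J^{-1/2}),
\label{H}
\end{equation}
where $H(z)=t^{-1}\sum_{j\le J}\av{\ln|\mu_j(z)|}$. The resets do not depend on
$z$, and the $\mu_j$ have no zeros. Hence $H$ is harmonic, with $H(0)=0$.

Given $\epsilon>0$, choose $J$ large and then $\kappa$ small. By \eqref{red} and
\eqref{H}, the subharmonic function
\[
\Lambda(z)=\lambda_\perp(2Qz)-\Da\,\lambda-H(z)-CQ^{M/2}-\epsilon
\]
is negative in the disc. At $q=0$ homogeneous perturbations are admitted, so
$\lambda_\perp(0)\ge\Da\,\lambda$ and $|\Lambda(0)|\le CQ^{M/2}+\epsilon$. By
\eqref{har}, $\lambda_\perp(q)-\Da\,\lambda$ differs from $H$ by
$O(Q^{M/2}+\epsilon)$ in the mean over $0\le q\le Q$. The same holds for
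$-\gamma(\kappa,q)$, with the same $H$. Since $M$ and $\epsilon$ are arbitrary, we
arrive at the following result. \emph{For the flow \eqref{flow}, every $M$, and
$Q\le Q_M$,}
\begin{multline}
\limsup_{\Pe\to\infty}\frac1Q\int_0^Q
\big|\lambda_\perp(q)-\Da\,\lambda+\gamma(\kappa,q)\big|\,dq\\
\le C_MQ^M,
\label{long}
\end{multline}
\emph{where $Q_M>0$ and $C_M$ do not depend on the reaction, $\Da$, or $D$.}

The spatial term in \eqref{long} is much larger than this error. Indeed,
$\overline{\boldsymbol\Delta}=0$ and $p_{j-1}=O(Q)$ imply
$\av{|\mu_j-1|^2}=O(Q^4)$, and homogeneity implies
$\av{\overline{E_jp_{j-1}}}=0$. The displacement of a particle is a sum of
independent symmetric steps, with total variance $na^2\tau^2$ in each direction.
Thus $\av{\ln\mu_j}=-\frac12na^2\tau^2q^2+O(Q^4)$, and in the same mean sense
\begin{equation}
\lambda_\perp(q)=\Da\,\lambda-\tfrac14a^2\tau q^2+O(Q^4).
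\end{equation}

Three remarks delimit these results. (i) They concern typical realizations, and
\eqref{main} is false for moments. Take an equilibrium for which $F'-\xi^2D$ has,
at some $\xi$, an eigenvalue with real part $\lambda_T>0$. With probability
$e^{-t/\tau}$ the flow \eqref{flow} does not switch up to time $t$, and then it
does not affect harmonics with $\mathbf k$ perpendicular to $\mathbf v$. At large
$\Pe$ this gives $\av{\|S_t\|_0^2}\ge e^{(\Da\,\lambda_T-1/\tau)t}$. For a fast
reaction the mean-square amplification grows, although perturbations decay almost
surely. (ii) The geometry of the plane is used in \eqref{blob}, and randomness is
needed for $\gamma_*>0$. For unequal diffusion constants we make no claim about
three-dimensional or time-periodic flows. (iii) The theory is linear and
asymptotic. A packet that crosses the Turing band may be amplified strongly, so
patterns of finite amplitude are not excluded, and the P\'eclet numbers required
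by our estimate \eqref{tur} are very large.

In summary, in a planar mixing flow differential diffusion acts on any wave packet
only during a vanishing fraction of time. At large P\'eclet numbers it therefore
cannot raise the transverse LE above $\Da\,\lambda-\gamma_*$, however fast the
reaction is. For the random sine flow, the separation formula of~\cite{SAP} holds
for arbitrary diffusion ratios to all orders in the wave number, in the mean sense
of \eqref{long}. Whether \eqref{main} is an equality for each individual $D$
remains open; by \eqref{two}, equality in the mean would follow from the purely
scalar statement $\gamma(\kappa)\to\gamma_*$.

\end{document}
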